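\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Jacobi cranks for colored partitions]{Jacobi cranks for all Ramanujan-type congruences of $k$-colored partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

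\begin{document}

\begin{abstract}
Rolen, Tripp, Wagner, and Wilson used theta blocks of weight $1$ to construct cranks for many congruences of the $k$-colored partition function. They asked whether one crank can explain all such congruences, including those attached to $\eta^{26}$ and Boylan's superexceptional ones. We show that this is possible for every $k$, provided that a crank is allowed to be a signed count whose generating function is an integral Jacobi form for $\SL_2(\Z)$. The theta blocks are replaced by Jacobi forms of weight $2$, which we build from supersingular elliptic curves and which exist exactly when the congruence holds. The increase in weight is necessary: a Galois representation obstructs weight $1$ for a congruence modulo $2411$.
\end{abstract}

\maketitle

\section{Introduction}

The partition function satisfies Ramanujan's congruences
\begin{align*}
p(5n+4)&\equiv0\pmod 5,\\
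p(7n+5)&\equiv0\pmod 7,\\
p(11n+6)&\equiv0\pmod{11}.
\end{align*}
Dyson \cite{Dyson} asked for a statistic that would make all three visible by sorting partitions into classes of equal size. The first answer was Garvan's signed count of vector partitions \cite{Garvan}, and Andrews and Garvan \cite{AG} then carried it over to ordinary partitions. With $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, and $\zeta:=e(z)$, the generating function of this \emph{crank} is
\[
\mathcal C(z;\tau):=\prod_{n\ge1}\frac{1-q^n}{(1-\zeta q^n)(1-\zeta^{-1}q^n)}.
\]
It reduces to the partition generating function at $z=0$, and its coefficients along Ramanujan's progression modulo $\ell$ are divisible by the cyclotomic polynomial $\Phi_\ell(\zeta)$. The congruences follow because $\Phi_\ell(1)=\ell$.

The crank generating function is also a Jacobi form, up to an elementary factor. Let $\eta$ be Dedekind's function, with multiplier $\varepsilon$, and let
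\[
\theta(z):=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}(1-q^n)(1-\zeta q^n)(1-\zeta^{-1}q^n).
\]
We usually omit $\tau$ from the notation. Then
\[
K(z):=\frac{\mathcal C(z)}{\mathcal C(0)}=(\zeta^{1/2}-\zeta^{-1/2})\frac{\eta^3}{\theta(z)}.
\]

The numbers $p_k(n)$ of $k$-colored partitions are given by
\[
P_k:=\sum_{n\ge0}p_k(n)q^n=\prod_{n\ge1}(1-q^n)^{-k}.
\]
Throughout, $\ell\ge5$ is prime. A \emph{Ramanujan-type congruence} is a statement
\begin{equation}\label{cong}
p_k(\ell n+\delta)\equiv0\pmod\ell\qquad\text{for all }n\ge0,
\end{equation}
where $0\le\delta<\ell$. A series $C\in\Z[\zeta^{\pm1}][[q]]$ with $C(0)=P_k$ \emph{explains} \eqref{cong} if $\Phi_\ell(\zeta)$ divides $[q^{\ell n+\delta}]C$ for every $n$. There are classical congruences when $k\equiv0,-1,-3\pmod\ell$, and complex multiplication supplies six more families \cite{Boylan,DW}.

\begin{Thm}[Boylan, Dawsey--Wagner]\label{BDW}
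Suppose that $\ell\mid k+h$ and $24\delta\equiv k\pmod\ell$. Then \eqref{cong} holds if $h\in\{4,8,14\}$ and $\ell\equiv2\pmod3$, if $h\in\{6,10\}$ and $\ell\equiv3\pmod4$, or if $h=26$ and $\ell\equiv11\pmod{12}$.
\end{Thm}

Boylan also found congruences outside these families, which he called \emph{superexceptional}. No classification of them is known. For example, each prime $\ell>24$ dividing Ramanujan's $\tau(\ell)$ gives one with $k=\ell-24$.

Rolen, Tripp, Wagner, and Wilson \cite{RTWW} explained most cases of Theorem~\ref{BDW} by products $P_k\prod_{i=1}^{\lceil k/2\rceil}K(a_iz)$. Their proof uses Macdonald identities, in the form of the weight $1$ theta blocks of \cite{GSZ}. Further families were obtained in \cite{BGRT,Wagner}. The method does not reach $h=26$, where no Macdonald identity is known, or the superexceptional congruences, where complex multiplication is absent. The first question of \cite{RTWW} asks whether these congruences can be explained, and whether one crank can explain all congruences at once. Raum \cite{Raum} later proposed explanation by a Jacobi form as a general way to decide which congruences are of combinatorial origin.

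We answer the question within the following class of Jacobi forms. Let $\JJ_m$ be the group of weak Jacobi forms for $\SL_2(\Z)$ of weight $0$ and index $m$ with integer coefficients. For $S\in\JJ_m$, the value $S(0)$ is an integer independent of $\tau$.

\begin{defn}
A \textbf{Jacobi crank of length $R$} for $k$ colors is a series
\[
C(z)=P_k\cdot S(z)\prod_{i=1}^RK(a_iz)\in\Z[\zeta^{\pm1}][[q]],
\]
where the $a_i$ are positive integers and $S\in\JJ_m$ satisfies $S(0)=1$.
\end{defn}

Up to an elementary factor, $C$ is a meromorphic Jacobi form of weight $R-k/2$ for the full modular group. The cranks of \cite{RTWW} have $R=\lceil k/2\rceil$ and $S=1$. Our main result is the following.

\begin{Thm}\label{Main}
For every $k\ge1$, there is a Jacobi crank of length $\lceil k/2\rceil+1$ which explains every Ramanujan-type congruence of $p_k(n)$, modulo every prime $\ell\ge5$.
\end{Thm}

Since the congruences are not classified, the proof must construct a Jacobi form from the congruence alone. The next theorem does this, and it takes the place of the Macdonald identities. Exponents in $\frac1{24}\Z$ are reduced modulo $\ell$ by inverting $24$.

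\begin{Thm}\label{Two}
Let $h$ be even with $10\le h<\ell$. Suppose that $\ell\mid[q^n]\eta^h$ whenever $n\equiv0\pmod\ell$. Then, for all large $m$ in a certain residue class modulo $\ell$, there is an $S\in\JJ_m$ with $\ell\nmid S(0)$ such that the weight $2$ Jacobi form
\[
\Psi(z):=\eta^h\,S(z)\prod_{j=1}^{h/2-2}\frac{\theta(2jz)}{\eta^3}
\]
satisfies $\Phi_\ell(\zeta)\mid[q^n]\Psi$ whenever $n\equiv0\pmod\ell$.
\end{Thm}

The converse follows on dividing by $\prod_j(\zeta^j-\zeta^{-j})$ and setting $z=0$. The extra factor in Theorem~\ref{Main} reflects the passage from weight $1$ to weight $2$. In general it cannot be removed.

\begin{Thm}\label{Sharp}
Let $\ell>24$ divide $\tau(\ell)$, and let $k=\ell-24$. Then no Jacobi crank of length at most $\lceil k/2\rceil$ explains the congruence $p_k(\ell n+\ell-1)\equiv0\pmod\ell$. In particular, this applies to
\[
p_{2387}(2411n+2410)\equiv0\pmod{2411}.
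\]
\end{Thm}

\begin{rmk}
Theorem~\ref{Main} is an existence theorem for generating functions. It does not give a rule that reads a crank off a colored partition, and the coefficients $M(r,n):=[\zeta^rq^n]C$ can be negative. For each prime $\ell$ with a congruence, the sums of $M(r,n)$ over residue classes of $r$ modulo $\ell$ are positive for large $n$ (see Section~\ref{signs}).
\end{rmk}

\begin{rmk}
The proof rests on three known ideas. A modular form of weight $w$ that is killed by $U_\ell$ modulo $\ell$ has a twist of weight $\ell+3-w$ \cite{Edixhoven,Jochnowitz}. Forms modulo $\ell$ are governed by their supersingular values \cite{Serre}. Finally, such forms lift to weight $2$ after twisting \cite{AS}. Our observation is that the lifts attached to the weights $w$ and $\ell+3-w$ cancel modulo $\ell$ at the cusp $0$. This cancellation is what allows their difference to be a torsion value of an integral Jacobi form.
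\end{rmk}

Section~\ref{Prelim} contains background and an interpolation lemma for Jacobi forms. We prove Theorem~\ref{Two} in Section~\ref{Wt2} and Theorem~\ref{Main} in Section~\ref{MainSec}. Section~\ref{Examples} gives examples and the proof of Theorem~\ref{Sharp}.

\subsection{Questions for further study}
\begin{enumerate}
\item Can the crank in Theorem~\ref{Main} be chosen so that $M(r,n)\ge0$ for all large $n$? Can it satisfy Stanton's positivity condition from \cite{BGRT}?
\item What is the least possible index in Theorem~\ref{Two}?
\item Does Theorem~\ref{Main} extend to congruences modulo prime powers, or to eta quotients of higher level?
\end{enumerate}

\section{Preliminaries on Jacobi forms and forms modulo $\ell$}\label{Prelim}

Fix a valuation of $\overline\Q\subset\C$ above $\ell$. Let $\OO$ be the valuation ring of a cyclotomic field of conductor prime to $\ell$, which we enlarge whenever necessary. Put $\zeta_\ell:=e(1/\ell)$ and $\lambda:=\zeta_\ell-1$. Then $\ell$ is a uniformizer of $\OO$, and $\lambda$ is a uniformizer of $\OO[\zeta_\ell]$. We write $[y]\in\OO$ for the Teichm\"uller lift of an element $y$ of the residue field, and we set $\sigma:=\smat0{-1}10$.

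We use the following form of the $q$-expansion principle. Part (1) is \cite[VII, Corollaire 3.12]{DR}. Part (2) follows from the usual Galois action on modular forms of principal level.

\begin{Lemma}\label{qexp}
Let $f$ be a weakly holomorphic modular form of integral weight on $\Gamma(\ell^2N)$ with algebraic coefficients, where $\ell\nmid N$.
\begin{enumerate}
\item For $\gamma\in\Gamma_0(\ell^2)$, the least valuation of a coefficient is the same for $f$ and for $f|\gamma$.
\item If the coefficients of $f$ lie in a number field containing $e(1/N)$, then so do those of $f|\gamma$ for $\gamma\in\Gamma(\ell^2)$.
\end{enumerate}
\end{Lemma}

\subsection{Torsion values}
Put $u:=\theta/\eta^3$. The weak Jacobi forms
\[
\phi_{-2,1}=u(z)^2,\qquad\phi_{-1,2}=u(2z),\qquad\phi_{0,1}=\zeta+10+\zeta^{-1}+O(q)
\]
have integer coefficients, and their subscripts give the weight and index \cite[\S9]{EZ}. For odd $N\ge1$, we also have
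\[
Z_N(z):=\frac{\theta(Nz)}{\theta(z)}\in\JJ_{(N^2-1)/2},\qquad Z_N(0)=N.
\]
If $\phi$ has weight $\kappa$ and index $m$, then for $\gamma=\smat abcd\in\SL_2(\Z)$,
\begin{equation}\label{torsion}
\phi(1/\ell)\big|_\kappa\gamma=e\left(\frac{mc(c\tau+d)}{\ell^2}\right)\phi\left(\frac{c\tau+d}\ell\right).
\end{equation}
When $\ell\mid c$, the right side equals $e(-mcd/\ell^2)\phi(d/\ell)$. Thus $\phi(1/\ell)$ is modular on $\Gamma_1(\ell)$ with character $\chi^m$, where
\[
\chi(\gamma):=e(-c/\ell^2).
\]
In particular, for $\ell\nmid a$ the function $K(a/\ell)$ has weight $1$ on $\Gamma_1(\ell^2)$, as we see by choosing $a$ even. It is congruent to $1$ modulo $\lambda$.

We say that a cusp is \emph{of type $\infty$} if it is $\Gamma_0(\ell)$-equivalent to $\infty$, and \emph{of type $0$} otherwise. The next lemma recognizes torsion values of integral Jacobi forms.

\begin{Lemma}\label{interp}
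Let $s$ be a weakly holomorphic modular function on $\Gamma_1(\ell)$ with character $\chi^{m_0}$. Suppose that $s$ is holomorphic at the cusps of type $\infty$, that $s\equiv1\pmod\lambda$, and that $s|\sigma$ has coefficients in $\OO$. Then for all large $m\equiv m_0\pmod\ell$, there is an $S\in\JJ_m\otimes\OO$ with $S(1/\ell)=s$ and $S(0)=1$.
\end{Lemma}

\begin{proof}
The function
\[
X(z):=\frac{\phi_{0,1}}{\phi_{-2,1}}=1+\frac{12\zeta}{(1-\zeta)^2}+12\sum_{n\ge1}\sum_{d\mid n}d(\zeta^d-2+\zeta^{-d})q^n
\]
is a multiple of the Weierstrass $\wp$-function. Let $\psi\in\Z[\frac16][E_4,E_6,Y]$ be the division polynomial, so that $\psi(X(z))=u(\ell z)/u(z)^{\ell^2}$. It is homogeneous when $Y$ has weight $2$, and
\begin{equation}\label{division}
\psi(Y)=\ell\cdot12^{-(\ell^2-1)/2}\prod_{z_0}\bigl(Y-X(z_0)\bigr),
\end{equation}
where $z_0$ runs over the nonzero $\ell$-torsion points up to sign.

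Put $x:=X(1/\ell)$ and $g:=s/\phi_{-2,1}(1/\ell)^m$. These have weights $2$ and $2m$ on $\Gamma_1(\ell)$. The form $\psi'(x)$ has no zero on $\HH$. It also has none at the cusps of type $\infty$. Indeed, the constant terms of $X(b/\ell)$ for $0<b<\ell/2$ differ from each other and from $1$, which is the constant term of all the other roots of $\psi$. By \eqref{torsion}, $\phi_{-2,1}(1/\ell)$ is finite and nonzero on $\HH$ and at the cusps of type $\infty$, and it has a pole at each cusp of type $0$. Hence $g/\psi'(x)$ is a holomorphic modular form for large $m$. Lagrange's formula
\[
P(Y):=\sum_{\gamma\in\pm\Gamma_1(\ell)\backslash\SL_2(\Z)}\left(\frac g{\psi'(x)}\right)\Big|\gamma\cdot\frac{\psi(Y)}{Y-x|\gamma}
\]
then gives a homogeneous $P\in\C[E_4,E_6,Y]$ of weight $2m$ with $P(x)=g$.

We next make $P$ integral. The series $x|\sigma$ has integer coefficients. By \eqref{torsion}, the series $g|\sigma$ has coefficients in $\OO$. Linear algebra therefore gives a homogeneous $P\in\OO[E_4,E_6,Y]$ with $P(x)=\ell^ig$ for some $i\ge0$. Take $i$ minimal, and suppose that $i\ge1$.

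For $0<a<\ell/2$, put $x_a:=X(a\tau/\ell)=1+12q^{a/\ell}+\cdots$. This equals $x|\sigma\gamma$ for some $\gamma\in\Gamma_0(\ell^2)$, so Lemma~\ref{qexp} gives $P(x_a)\equiv0\pmod\ell$. Let $\F$ be the residue field of $\OO$, and denote reduction by a bar. The minimal polynomial of $\bar x_a$ over $\F((q))$ is $(Y-\bar x_a)^\ell$. Thus $\prod_a(Y-\bar x_a)^\ell$ divides $\bar P$ in $\F((q))[Y]$. In \eqref{division}, each of the $(\ell-1)/2$ roots $X(b/\ell)$ is $\lambda^{-2}$ times a unit, while $X((a\tau+b)/\ell)\equiv x_a\pmod\lambda$. So $\bar\psi$ is a nonzero scalar multiple of $\prod_a(Y-\bar x_a)^\ell$, and $\bar\psi\mid\bar P$ in $\F((q))[Y]$.

The $q$-expansion map is injective on each homogeneous part of $\F[E_4,E_6]$. Division with remainder therefore shows that $\bar\psi\mid\bar P$ over the rational function field $\F(E_4,E_6)$. Moreover, the coefficients of $\bar\psi$ have no common factor in $\F[E_4,E_6]$. This is because the division polynomial vanishes identically on no elliptic curve, and the $q^0$-term of $Z_\ell$ is nonzero modulo $\ell$. By Gauss's lemma, $P=\psi P_1+\ell P_2$ with $P_1,P_2$ homogeneous and integral. Then $P_2(x)=\ell^{i-1}g$, a contradiction. Hence $i=0$.

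Now $S:=\phi_{-2,1}^mP(X)$ lies in $\JJ_m\otimes\OO$, and $S(1/\ell)=s$. Since $S(0)\equiv S(1/\ell)\pmod\lambda$, we have $S(0)\in1+\ell\OO$. The form $Z_\ell\,\phi_{0,1}^{m-(\ell^2-1)/2}$ vanishes at $1/\ell$, and its value at $0$ is $\ell$ times a unit. Subtracting a multiple of it gives $S(0)=1$.
\end{proof}

\begin{rmk}
We return to integer coefficients as follows. Let $A$ be a series with coefficients in $\Z[\zeta^{\pm1}]$. Conditions of the form $\Phi_\ell\mid[q^n](AS)$ are $\Z$-linear in $S$. On $\JJ_m\otimes\OO$ they are equivalent to vanishing at $\zeta_\ell$, because $\Phi_\ell$ is irreducible over $\OO$. Since $\OO$ is flat over $\Z$, every solution over $\OO$ is an $\OO$-linear combination of solutions in $\JJ_m$. So a solution over $\OO$ with $S(0)=1$ yields a solution in $\JJ_m$ with $\ell\nmid S(0)$. We refer to this step as \emph{descent}.
\end{rmk}

\subsection{The second weight}
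Let $\Theta:=q\,d/dq$, and let $h=2w$ with $0<h<\ell$. For homogeneous $M\in\F_\ell[E_4,E_6]$, the form $\eta^hM$ has weight $w+\operatorname{wt}M$. The \emph{filtration} of a nonzero series is the least weight in which it has this shape. Since $\Theta\eta^h=\frac w{12}E_2\eta^h$, the theory of \cite{SwD} applies unchanged. Thus, if $g$ has filtration $W$ and $\Theta g\ne0$, then the filtration of $\Theta g$ is congruent to $W+2$ modulo $\ell-1$ and is at most $W+\ell+1$. Equality holds exactly when $\ell\nmid W$. We call a step with $\ell\mid W$ a \emph{drop}. The next lemma is the standard calculation from \cite{Edixhoven,Jochnowitz}.

\begin{Lemma}\label{cycle}
Suppose that $\ell\mid[q^n]\eta^h$ whenever $n\equiv0\pmod\ell$. Then $w\ne1$. If $w\ge5$, then $\Theta^{\ell+1-w}\eta^h$ has filtration $\ell+3-w$.
\end{Lemma}

\begin{proof}
The hypothesis says that $\Theta^{\ell-1}\eta^h\equiv\eta^h$. No drop occurs in the first $\ell-w$ steps, so $w\ne1$. Let $w\ge5$. The next step is a drop, so $\Theta^{\ell+1-w}\eta^h$ has filtration $W=4-w+i(\ell-1)$ with $1\le i\le\ell+2-w$. The remaining $w-2$ steps return to filtration $w$, so they include another drop. Hence $\ell\mid W+j$ for some $0\le j\le w-3$. This means that $i\equiv4-w+j\pmod\ell$, which forces $i=1$.
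\end{proof}

\section{Weight $2$ Jacobi forms}\label{Wt2}

In this section $h=2w$ satisfies the hypotheses of Theorem~\ref{Two}. For $y\in\F_{\ell^2}$, put $\bar y:=y^\ell$, $\Nm y:=y\bar y$, and $\Tr y:=y+\bar y$. The Weil representation $\rho$ of the norm form acts on vectors $H=(H_y)_{y\in\F_{\ell^2}}$ by
\[
\left(\rho\smat1101H\right)_y=\zeta_\ell^{\Nm y}H_y,\qquad(\rho(\sigma)H)_y=-\frac1\ell\sum_{y'}\zeta_\ell^{-\Tr(\bar yy')}H_{y'}.
\]
It factors through $\SL_2(\F_\ell)$, and it commutes with $y\mapsto\mu y$ when $\Nm\mu=1$. Let $\MM$ be the space of holomorphic vector-valued modular forms with
\[
H|_2\gamma=\varepsilon^{h\ell}(\gamma)\rho(\gamma)H\qquad(\gamma\in\SL_2(\Z)).
\]
For $H\in\MM$, the exponents $n$ in $H_y(\ell\tau)$ satisfy $n\in\frac h{24}+\Z$ and $n\equiv\Nm y\pmod\ell$.

Put $\alpha:=\smat\ell001$. Since $\eta(\ell\tau)^2/\eta(\tau)^{2\ell}$ has trivial character on $\Gamma_0(\ell)$, and $\ell^2\equiv1\pmod{24}$, we have
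\begin{equation}\label{char}
\varepsilon^{h\ell}(\alpha\gamma\alpha^{-1})=\varepsilon^h(\gamma)\qquad(\gamma\in\Gamma_0(\ell)).
\end{equation}
For a series $G$ and $b\in\F_\ell$, let $G_b$ be the part of $G$ with exponents congruent to $b$. We say that $G$ has \emph{type $v$} if $G_0=0$ and the formulas
\begin{equation}\label{type}
H_0:=0,\qquad H_y(\ell\tau):=[y]^{-v}G_{\Nm y}(\tau)\quad(y\ne0)
\end{equation}
define an element of $\MM$.

\subsection{Supersingular theta series}

\begin{Lemma}\label{lift}
Let $1\le v\le\ell-2$. Let $g$ be a cusp form of weight $v$ and character $\varepsilon^h$ on $\SL_2(\Z)$, with $\ell$-integral rational coefficients. Then there is a series $G$ of type $v$, with coefficients in $\OO$, such that $G\equiv\Theta g\pmod\ell$.
\end{Lemma}

\begin{proof}
We first write $\Theta g$ modulo $\ell$ as a combination of theta series. View $g_1(\tau):=g(12\tau)$ as a Katz modular form on $\Gamma_1(144)$ over $\overline\F_\ell$. Let $x=(E,P)$ run over the supersingular points, and choose a nonzero differential $\omega$ at each of them. A form of weight $v<\ell-1$ that vanishes at all these points is divisible by the Hasse invariant, and so it is zero. Hence, in weight $v$, the coefficient functional $[q^1]$ is a linear combination of evaluations at supersingular points.

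For two such points $x_0=(E_0,P_0)$ and $x=(E,P)$, put
\[
\Lambda:=\operatorname{Hom}(E_0,E),\qquad D(x_0,x):=\{\varphi\in\Lambda:\varphi(P_0)=P\}.
\]
Define $r(\varphi)$ by $\varphi^*\omega=r(\varphi)\omega_0$. For $\ell\nmid n$, the modular definition of the Hecke operator reads
\[
n\,(T_ng_1)(x_0)=\sum_xg_1(x)\sum_{\substack{\varphi\in D(x_0,x)\\ \deg\varphi=n}}r(\varphi)^v,
\]
and $[q^1]T_ng_1=[q^n]g_1$. If $\ell\mid\deg\varphi$, then $\varphi$ is inseparable and $r(\varphi)=0$. Put $Q:=\frac1{12}\deg$. We obtain constants $c_D\in\overline\F_\ell$ with
\begin{equation}\label{thetamod}
\Theta g\equiv\sum_Dc_D\sum_{\varphi\in D}r(\varphi)^vq^{Q(\varphi)}\pmod\ell,
\end{equation}
where $D$ runs over the sets $D(x_0,x)$.

By Deuring's theory, the degree form on $\Lambda$ is positive definite of rank $4$ and is unimodular away from $\ell$. At $\ell$, it is a unit times the reduced norm on the maximal order of the quaternion division algebra. The map $r$ is a constant times the reduction map of that order onto $\F_{\ell^2}$. Rescaling $r$ and $c_D$, we may assume that $r$ maps $\Lambda$ onto $\F_{\ell^2}$ and that $\Nm r(\varphi)\equiv Q(\varphi)\pmod\ell$.

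Consider the even lattice $144\ker r$ with quadratic form $Q/\ell$. Its discriminant form has $\ell$-part $\Lambda/\ker r\cong(\F_{\ell^2},\Nm/\ell)$, and its remaining part is supported at $2$ and $3$. The Weil representation is the tensor product of the representations of these two parts. Since $D$ is a union of cosets of $144\Lambda$, the theta transformation law \cite[Theorem 4.1]{Borcherds} shows that the series
\[
\vartheta_{D,y}:=\sum_{\varphi\in D,\ r(\varphi)=y}q^{Q(\varphi)/\ell}\qquad(y\in\F_{\ell^2})
\]
form a holomorphic modular form of weight $2$ for $\rho$ on some $\Gamma(N)$. Here we may take $N$ to be a power of $12$. Now set
\[
\widetilde G:=\sum_D[c_D]\sum_{\varphi\in D}[r(\varphi)]^vq^{Q(\varphi)},\qquad\widetilde H_y:=\sum_D[c_D]\sum_{\Nm\mu=1}[\mu]^v\vartheta_{D,\mu y}.
\]
Then $\widetilde H$ transforms by $\rho$ on $\Gamma(N)$. We have $\widetilde H_0=0$ because $\ell+1\nmid v$, and $\widetilde G$ and $\widetilde H$ are related by \eqref{type}. By \eqref{thetamod}, $\widetilde G\equiv\Theta g\pmod\ell$.

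It remains to remove the level $N$. Let $\gamma$ run over $\Gamma(\ell^2)/\Gamma(\ell^2N)$, whose order $I$ is prime to $\ell$. Then $\alpha\gamma\alpha^{-1}$ runs over $\Gamma(\ell)/\Gamma(\ell N)$. Put
\[
G:=\frac1I\sum_\gamma\varepsilon^{-h}(\gamma)\,\widetilde G|_2\gamma,\qquad H:=\frac1I\sum_\gamma\varepsilon^{-h}(\gamma)\,\widetilde H|_2\,\alpha\gamma\alpha^{-1}.
\]
By \eqref{char}, $H$ transforms by $\varepsilon^{h\ell}$ on $\Gamma(\ell)$. It still transforms by $\rho$ on $\Gamma(N)$, so $H\in\MM$. The averaging preserves the relations
\[
H_0=0,\qquad H_{\mu y}=[\mu]^{-v}H_y,\qquad G(\tau)=\frac1{\ell+1}\sum_y[y]^vH_y(\ell\tau).
\]
Therefore $G$ has type $v$.

Finally, $\Theta g$ is congruent to a form $g^*$ of weight $v+\ell+1$ and character $\varepsilon^h$ on $\SL_2(\Z)$. The modular form $\widetilde G\,K(1/\ell)^{v+\ell-1}-g^*$ on $\Gamma(\ell^2N)$ vanishes modulo $\lambda$. Applying Lemma~\ref{qexp} to this form and to $\widetilde G$, we find that each $\widetilde G|_2\gamma$ has coefficients in $\OO$ and is congruent to $\varepsilon^h(\gamma)\Theta g$. Hence $G\equiv\Theta g\pmod\ell$.
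\end{proof}

\begin{Lemma}\label{order}
If $g=cq^{h/24}+\cdots$ in Lemma~\ref{lift}, with $c$ a unit at $\ell$, then $G$ can be chosen to be $O(q^{h/24})$.
\end{Lemma}

\begin{proof}
Since $G_0=0$, the only possible smaller exponents in $G$ are $\frac h{24}-i$ with $1\le i<\frac h{24}$. Their coefficients are divisible by $\ell$. For these $i$, apply Lemma~\ref{lift} to the cusp forms $g\cdot(E_4^3/\eta^{24})^i$. Modulo $\ell$, the $i$th lift begins exactly at $q^{h/24-i}$, because $0<h-24i<\ell$. So the matrix of the coefficients of these lifts at the unwanted exponents is invertible over $\OO$. We may therefore remove the unwanted terms by subtracting an $\ell\OO$-linear combination of the lifts.
\end{proof}

\subsection{Proof of Theorem~\ref{Two}}
Write $f:=\eta^h=\sum a(n)q^n$ and $w':=\ell+3-w$. Both $w$ and $w'$ are at most $\ell-2$. By Lemma~\ref{cycle}, $\Theta^{\ell+1-w}f$ is the reduction of a form $\eta^hM$ of weight $w'$, whose leading coefficient is a unit. Lemmas~\ref{lift} and~\ref{order} give series $G$ and $G'$ of types $w$ and $w'$, both $O(q^{h/24})$, with
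\[
G\equiv\Theta f,\qquad G'\equiv\Theta^{\ell+2-w}f\pmod\ell.
\]
Let $H\in\MM$ be the difference of the two corresponding vectors. Then $H_0=0$, and for $y\ne0$,
\begin{equation}\label{Hmod}
H_y(\ell\tau)\equiv\left(\bar y\,y^{1-w}-\bar y^{\,2-w}\right)f_{\Nm y}(\tau)\pmod\ell.
\end{equation}
In particular, $H_{-1}\equiv0\pmod\ell$. Define
\[
F(\tau):=\sum_y\zeta_\ell^{\Tr y}H_y(\ell\tau).
\]
The norm vanishes only at $y=0$, so
\begin{equation}\label{vanish}
[q^n]F=0\qquad\text{whenever }n\equiv0\pmod\ell.
\end{equation}
We now check that $F$ leads to a function satisfying the hypotheses of Lemma~\ref{interp}.

\emph{Transformation law.} Normalize $|_2$ so that scalar matrices act trivially. The formula for $\rho(\sigma)$ gives $F=c_1H_{-1}|_2\,\sigma\alpha$ with $c_1^4=1$. For $\gamma=\smat abcd\in\Gamma_1(\ell)$, we have
\[
(\sigma\alpha)\gamma(\sigma\alpha)^{-1}=\begin{pmatrix}d&-c/\ell\\-b\ell&a\end{pmatrix}\equiv\begin{pmatrix}1&-c/\ell\\0&1\end{pmatrix}\pmod\ell.
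\]
Together with \eqref{char}, this shows that $F$ has weight $2$ and character $\varepsilon^h\chi$ on $\Gamma_1(\ell)$. For $\gamma\in\Gamma_0(\ell)$, the form $F|_2\gamma$ is a linear combination of the $H_y(\ell\tau)$, so it is $O(q^{h/24})$.

\emph{The cusp $0$.} Since $\sigma\alpha\sigma=-\smat100\ell$, we have
\begin{equation}\label{zero}
F|_2\,\sigma=\frac{c_1}\ell H_{-1}(\tau/\ell).
\end{equation}
This series has coefficients in $\OO$, because $H_{-1}\equiv0\pmod\ell$.

\emph{The cusp $\infty$.} On the set $\Nm y=n\ne0$ we have $\bar y=n/y$. Expanding $\zeta_\ell=1+\lambda$ and using \eqref{Hmod}, we find for $n\not\equiv0\pmod\ell$ that
\[
[q^n]F\equiv a(n)\sum_{j=0}^{w-2}\lambda^j\sum_{\Nm y=n}\binom{y+n/y}j\left(ny^{-w}-n^{2-w}y^{w-2}\right)\pmod{\lambda^{w-1}}.
\]
The sum of $y^i$ over this set is zero unless $\ell+1\mid i$. The first term in parentheses produces exponents between $2-2w$ and $-2$, and the second produces exponents between $0$ and $2w-4$. Since $2w<\ell$, only the exponent $0$ contributes, and it occurs only for $j=w-2$. When $n\equiv0\pmod\ell$, we have $[q^n]F=0$ and $\ell\mid a(n)$. Therefore
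\begin{equation}\label{infty}
F\equiv-\frac{\lambda^{w-2}}{(w-2)!}\,\eta^h\pmod{\lambda^{w-1}}.
\end{equation}

Now put
\[
B(z):=\prod_{j=1}^{w-2}u(2jz)=\prod_{j=1}^{w-2}\frac{\zeta^j-\zeta^{-j}}{K(2jz)}.
\]
This is a weak Jacobi form of weight $2-w$. The value $B(1/\ell)$ has no zero on $\HH$ or at the cusps of type $\infty$. Modulo $\lambda$, the series $B(1/\ell)/\lambda^{w-2}$ is a nonzero constant. By \eqref{torsion}, $B(1/\ell)|\sigma$ has integer coefficients and leading coefficient $\pm1$.

By \eqref{infty}, there is a unit $c_2\in\OO$ such that
\[
s:=\frac{c_2F}{\eta^hB(1/\ell)}\equiv1\pmod\lambda.
\]
The function $s$ has weight $0$, and its character on $\Gamma_1(\ell)$ is a power of $\chi$. It is holomorphic on $\HH$ and at the cusps of type $\infty$. By \eqref{zero}, $s|\sigma$ has coefficients in $\OO$. For all large $m$ in one class modulo $\ell$, Lemma~\ref{interp} gives $S\in\JJ_m\otimes\OO$ with
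\[
S(0)=1,\qquad\eta^hB(1/\ell)S(1/\ell)=c_2F.
\]
The theorem follows from \eqref{vanish} by descent.\qed

\section{Proof of Theorem~\ref{Main}}\label{MainSec}

We treat each prime separately, and then combine the results. Suppose that \eqref{cong} holds, and write $k+h=\ell t$ with $0\le h<\ell$. Put $(q)_\infty:=\prod_{n\ge1}(1-q^n)$. Since $P_k\equiv(q)_\infty^h/(q^\ell)_\infty^t\pmod\ell$, the congruence is equivalent to
\begin{equation}\label{hcong}
[q^{\ell n+\delta}](q)_\infty^h\equiv0\pmod\ell\qquad\text{for all }n.
\end{equation}
Kiming and Olsson \cite[Theorem 1]{KO} proved that either $h\in\{0,1,3\}$, or $h$ is even and $24\delta\equiv k\pmod\ell$. In the second case, \eqref{hcong} is the hypothesis of Lemma~\ref{cycle}, and so $h\ne2$. Table~\ref{blocks} attaches a set $\BB$ to each remaining $h$. Its elements are nonzero modulo $\ell$ and distinct up to sign.

\begin{table}[h]
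\begin{tabular}{c|ccccc}
$h$&$0,1$&$3,4$&$6$&$8$&even, at least $10$\\ \hline
$\BB$&$\emptyset$&$\{1\}$&$\{1,2\}$&$\{1,2,3\}$&$\{2,4,\dots,h-4\}$
\end{tabular}
\medskip
\caption{The omitted residues}\label{blocks}
\end{table}

Take $t$ copies of the list $1,\dots,\frac{\ell-1}2$, and delete one entry congruent to $\pm b$ for each $b\in\BB$. The number of remaining entries is
\begin{equation}\label{count}
\frac{k+h-t}2-|\BB|\le R:=\left\lceil\frac k2\right\rceil+1.
\end{equation}
Add zeros until the list has length $R$. We call positive integers $a_1,\dots,a_R$ \emph{adapted to $\ell$} if they reduce to this list modulo $\ell$. Given such integers, we call $S\in\JJ_m$ \emph{good at $\ell$} if
\[
\Phi_\ell(\zeta)\ \Big|\ [q^{\ell n+\delta}]\,P_k\,S(z)\prod_{i=1}^RK(a_iz)
\]
for all $n$ and for all $\delta$ satisfying \eqref{cong}.

\begin{Lemma}\label{local}
Let $a_1,\dots,a_R$ be adapted to $\ell$. There is a class $m_\ell$ modulo $\ell$ such that, for all large $m\equiv m_\ell\pmod\ell$, some $S\in\JJ_m$ with $\ell\nmid S(0)$ is good at $\ell$.
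\end{Lemma}

\begin{proof}
We have $K(0)=1$ and $\prod_{a=1}^{(\ell-1)/2}K(a/\ell)=(q)_\infty^\ell/(q^\ell)_\infty$. Therefore
\begin{equation}\label{factor}
P_k\prod_{i=1}^RK(a_i/\ell)=\frac{A}{(q^\ell)_\infty^t},\qquad A:=\frac{(q)_\infty^h}{\prod_{b\in\BB}K(b/\ell)}.
\end{equation}
So $S$ is good if $A\,S(1/\ell)$ vanishes on each progression $\ell n+\delta$ in question. For $h\ge10$, this series is a constant multiple of $q^{-h/24}\Psi(1/\ell)$, and Theorem~\ref{Two} applies.

For $h\le8$, we claim that $A$ itself vanishes on these progressions. For $h=0,1$ this follows from \eqref{hcong}, since all coefficients are $0$ or $\pm1$. For $h=3$, the triple product gives
\[
A=\sum_{j\ge0}(-1)^j\left(\zeta_\ell^{-j}+\dots+\zeta_\ell^j\right)q^{j(j+1)/2}.
\]
Here \eqref{hcong} says that $\ell\mid2j+1$ for every term on the progression, and each such term is zero.

For $h=4,6,8$, a rescaling of $\eta^h$ is a newform with complex multiplication by $\Q(\sqrt{-3})$, $\Q(i)$, or $\Q(\sqrt{-3})$, respectively. Such a form is ordinary at split primes, so $\ell$ is inert. Up to a nonzero constant and a power of $q$, the series $A$ is the value at $z=1/\ell$ of
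\[
\eta\,\theta(z),\qquad\theta(z)\theta(2z),\qquad\theta(z)\theta(2z)\theta(3z)/\eta,
\]
respectively. For inert $\ell$, these values have no exponent congruent to $0$ modulo $\ell$, by \cite[Section 3]{RTWW}. This proves the claim. Lemma~\ref{interp} with $s=1$, followed by descent, now completes the proof with $m_\ell=0$.
\end{proof}

To combine all the primes, we need to know that there are only finitely many. The argument begins with the filtration step used in \cite{AB,Boylan}.

\begin{Lemma}\label{finite}
For fixed $k$, only finitely many primes $\ell$ admit a congruence \eqref{cong}.
\end{Lemma}

\begin{proof}
Suppose that infinitely many primes $\ell\ge k+10$ do. Then $h=\ell-k$ is even, so $k$ is odd. Put $\mu:=k/24$ and $r:=(k+3)/2$. Apply Lemma~\ref{cycle} and divide by $\eta(\ell\tau)$. This gives a level one form $M$ of weight $k+3$ with
\[
\Theta^{\frac{\ell-1}2+r}\eta^{-k}\equiv M\eta^{-k}\pmod\ell.
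\]
Thus $[q^n](MP_k)\equiv\pm(n-\mu)^rp_k(n)\pmod\ell$ for every $n$. The first $\dim M_{k+3}$ signs determine $M$ modulo $\ell$, and they agree for infinitely many $\ell$. For these primes we may take $M$ to be one fixed form with rational coefficients. It follows that
\begin{equation}\label{exact}
\bigl|[q^n](MP_k)\bigr|=|n-\mu|^rp_k(n)\qquad\text{for all }n\ge0.
\end{equation}

We compare this with Rademacher's formula (see \cite{BFOR}). Consider a weakly holomorphic form on $\SL_2(\Z)$ with multiplier $\varepsilon^{-k}$, weight $\kappa\notin[0,2]$, and leading term $cq^{-\mu}$. Its coefficient of $q^x$ has absolute value
\[
2\pi|c|\,(x/\mu)^{(\kappa-1)/2}I_{|\kappa-1|}(y)\left(1+O(e^{-c'y})\right),\qquad y:=4\pi\sqrt{\mu x},
\]
for some $c'>0$. Apply this to $\eta^{-k}$ and to $M\eta^{-k}$, for which $|c|=\mu^r$. The ratio of the two sides of \eqref{exact} is then
\[
\frac{I_{k/2+2}(y)}{I_{k/2+1}(y)}+O(e^{-c'y})=1-\frac{k+3}{2y}+O(y^{-2}).
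\]
This differs from $1$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $L$ be the product of the primes that admit a congruence. By the Chinese remainder theorem, choose $a_1,\dots,a_R$ adapted to every $\ell\mid L$. Also choose a large $m$ with $12\mid m$ and $m\equiv m_\ell\pmod\ell$ for every $\ell\mid L$. The values $S(0)$ of the forms $S\in\JJ_m$ that are good at every $\ell\mid L$ make up an ideal $\mathfrak a\subseteq\Z$. We must show that $1\in\mathfrak a$.

The form $V:=11Z_5-2Z_3^3$ lies in $\JJ_{12}$ and has $V(0)=1$. The index of $Z_L$ is divisible by $12$, and $Z_L(1/\ell)=0$ for all $\ell\mid L$. Multiplying $Z_L$ by a power of $V$, we see that $L\in\mathfrak a$.

Now fix $\ell\mid L$. Choose a positive multiple $N$ of $L/\ell$ with $N\equiv1\pmod{2\ell}$, independently of $m$. Then $Z_N(1/\ell)=1$, while $Z_N(1/\ell')=0$ for the other primes $\ell'\mid L$. The index of $Z_N$ is divisible by $\ell$. So Lemma~\ref{local} gives a form $S_\ell$ of index $m-(N^2-1)/2$ that is good at $\ell$ and has $\ell\nmid S_\ell(0)$. The product $Z_NS_\ell$ is good at every prime dividing $L$, and its value at $0$ is prime to $\ell$. Thus $\mathfrak a$ is contained in no prime ideal, and $\mathfrak a=\Z$.
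\end{proof}

\section{Examples and discussion}\label{Examples}

\subsection{$k=33$}
For the congruences of Theorem~\ref{BDW} with $h=10$ or $14$ and $h<\ell$, the theta blocks of types $B_2$ and $G_2$ allow the choices $\BB=\{1,2,3,4\}$ and $\BB=\{1,2,3,4,5,7\}$ with $S=1$ \cite[Section 3]{RTWW}. The count in \eqref{count} is then at most $\lceil k/2\rceil$, as it is for $h\le8$. Hence the Chinese remainder theorem alone gives a product crank of the shape used in \cite{RTWW} that explains all the congruences coming from Macdonald identities.

For $k=33$, no crank for the primes $11,17,41,43,47$ was found in \cite{RTWW}. It suffices to choose $a_1,\dots,a_{17}$ with the following residues.
\[
\begin{array}{c|l}
\ell&a_1,\dots,a_{17}\pmod\ell\\ \hline
11&1,\dots,5,\ 1,\dots,5,\ 1,\dots,5,\ 0,\ 0\\
17&1,\dots,8,\ 1,\dots,8,\ 0\\
41&4,5,\dots,20\\
43&5,6,\dots,21\\
47&6,\ 8,9,\dots,23
\end{array}
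\]
There is also the congruence $p_{33}(59n+53)\equiv0\pmod{59}$, which has $h=26$. Theorem~\ref{Main} gives a Jacobi crank of length $18$ that explains it together with all the others.

\subsection{$k=5$ and $k=7$}
The superexceptional congruences
\[
p_5(23n+5)\equiv0\pmod{23},\qquad p_7(19n+9)\equiv0\pmod{19}
\]
have $h=18$ and $h=12$. The construction of Section~\ref{Wt2} uses the pairs of weights $(w,w')=(9,17)$ and $(6,16)$. It produces Jacobi cranks of lengths $4$ and $5$.

\subsection{$k=2387$}
Let $\Delta:=\eta^{24}=\sum\tau(n)q^n$. If $\ell\mid\tau(\ell)$, then $\ell\mid\tau(\ell n)$ for all $n$. By \eqref{hcong}, this gives the congruence in Theorem~\ref{Sharp}. The prime $\ell=2411$ has this property \cite{Gouvea}.

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Suppose that a Jacobi crank $C$ of length $R\le(k+1)/2$ explains the congruence. Put
\[
F:=q^{-k/24}\eta(\ell\tau)\,C(1/\ell)=\Delta\cdot\frac{\eta(\ell\tau)}{\eta(\tau)^\ell}\,S(1/\ell)\prod_{i=1}^RK(a_i/\ell).
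\]
This is a weakly holomorphic form on $\Gamma_1(\ell^2)$, of integral weight at most $R+(1-k)/2\le1$. It satisfies $F\equiv\Delta\pmod\lambda$. By \eqref{torsion}, it vanishes at every cusp of type $\infty$.

Since $C$ explains the congruence, $F$ has no exponent divisible by $\ell$. Equivalently,
\begin{equation}\label{average}
F(\tau)=-\sum_{j=1}^{\ell-1}F(\tau+j/\ell).
\end{equation}
If $x\in\Q$ is a cusp of type $0$, then each $x+j/\ell$ in this sum has type $\infty$. So $F$ vanishes at $x$ as well. Thus $F$ is a nonzero cusp form, and its weight must be $1$.

By Deligne and Serre \cite{DS}, each weight $1$ newform of level dividing $\ell^2$ has a Galois representation into $\mathrm{GL}_2(\C)$ with finite image. Let $E$ be the compositum of the fields cut out by these representations. If $p\ne\ell$ splits completely in $E$, then $[q^p]F=2[q^1]F$, and so $\tau(p)\equiv2\pmod\ell$.

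Let $\bar\rho$ be the Galois representation of $\Delta$ modulo $\ell$. We have $\ell\ne691$, since $\tau(691)\equiv1\pmod{691}$. So the image of $\bar\rho$ contains $\SL_2(\F_\ell)$ \cite{SwD}. By Chebotarev's theorem, every element of the normal subgroup $\bar\rho(\operatorname{Gal}(\overline\Q/E))$ has trace $2$. This subgroup therefore meets $\SL_2(\F_\ell)$ in a proper normal subgroup, which is central. It follows that $\mathrm{PSL}_2(\F_\ell)$ is a composition factor of $\operatorname{Gal}(E/\Q)$. But $\operatorname{Gal}(E/\Q)$ embeds in a product of finite subgroups of $\mathrm{GL}_2(\C)$, so its only possible nonabelian composition factor is $A_5$. This is a contradiction.
\end{proof}

\subsection{Signs}\label{signs}
Let $C$ be the crank constructed in Section~\ref{MainSec}, and let $\ell\mid L$. If $h\ge10$, then \eqref{factor} writes $C(1/\ell)$ as a constant times $q^{-h/24}\Psi(1/\ell)/(q^\ell)_\infty^t$. The argument following \eqref{average}, with $12j/\ell$ in place of $j/\ell$, shows that $\Psi(1/\ell)$ is a cusp form. If $h\le8$, we may add to the definition of ``good'' the $\Z$-linear condition that $S(1/\ell)$ be constant, and the proofs are unchanged. In both cases, $C(1/\ell)(q^\ell)_\infty^t$ and its Galois conjugates have polynomially bounded coefficients. Since $t/\ell<k$, it follows that
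\[
\sum_{r\equiv r_0\ (\mathrm{mod}\ \ell)}M(r,n)\sim\frac{p_k(n)}\ell\qquad(n\to\infty)
\]
for every $r_0$. For large $n$, these $\ell$ sums are therefore positive integers that add up to $p_k(n)$. They are exactly equal along each progression that carries a congruence modulo $\ell$.

\end{document}
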